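\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Fiso}{\mathcal{F}_{\mathrm{iso}}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Unstable flat bundles in genus 2]{Unstable flat bundles in genus 2:\\ a short proof of transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heu and Loray proved that, in the moduli space of $\mathfrak{sl}_2$-connections over curves of genus $2$, the isomonodromy foliation is transversal to the locus of unstable bundles. We give a short proof. The wedge product of two vector-valued $1$-forms provides three equations for this locus, and the chain rule shows that their Jacobian along a leaf is diagonal and invertible. The hyperelliptic descent theorem, on which the original proof rests, is not needed. We prove it separately by linear algebra.
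\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider the genus $2$ curve
$$X\ :\ y^2=x(x-1)(x-r)(x-s)(x-t),$$
with canonical bundle $K$. By an $\mathfrak{sl}_2$-connection on $X$ we mean a rank $2$ bundle $E$ with a holomorphic connection $\nabla$ that preserves a trivialization of $\det(E)$. As $(r,s,t)$ varies, the triples $(X,E,\nabla)$ with $\nabla$ irreducible form a complex manifold $\M$ of dimension $9$. Deformations with constant monodromy are the leaves of a $3$-dimensional foliation $\Fiso$ on $\M$. An unstable bundle that carries such a connection is one of the sixteen Gunning bundles $E_\vartheta$, indexed by the theta characteristics $\vartheta$ of $X$.

{\bf Transversality.}
The study of $\M$ by Heu and Loray culminates in the theorem that $\Fiso$ is transversal to the locus $\Sigma_\vartheta=\{E\simeq E_\vartheta\}$, stated for even $\vartheta$ in \cite[Theorem 8.1]{HL}. Our main purpose is to prove this directly. Theorem \ref{ThmMain} says that for every $\vartheta$, the locus $\Sigma_\vartheta$ is a submanifold of codimension $3$ whose tangent space is everywhere complementary to that of $\Fiso$.

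{\bf Earlier proofs.}
In \cite{HL}, connections are pushed down to $\mathbb{P}^1$, the Gunning bundles are located among parabolic bundles, and transversality is computed from the Garnier Hamiltonians in Darboux coordinates. The same method is applied to the trivial bundle in \cite{CDHL}.

Gunning's correspondence \cite{Gunning} relates the statement to Hejhal's theorem \cite{Hejhal} on projective structures, which holds in every genus $g\ge2$. That theorem can be obtained from the Ehresmann--Thurston principle (see \cite{Goldman,LM}), from Earle's variational formula \cite{Earle}, or from Hubbard's cohomological argument \cite{Hubbard}, extended to opers by Sanders \cite{Sanders}. Along these routes one first constructs the manifold of projective structures, then studies its monodromy map, and finally has to identify it with a submanifold of $\M$. One can also stay in $\M$ and use the deformation theory of the Atiyah bundle. This expresses the obstruction to extending a subbundle along a leaf through the Kodaira--Spencer class and the second fundamental form; see Biswas--Heu--Hurtubise \cite{BHH} and Landesman--Litt \cite{LL}. We rely on the second fundamental form as they do.

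{\bf Three equations and their Jacobian.}
Near an even Gunning bundle, $\mathrm{H}^0(E\otimes K)$ has a basis $\alpha,\beta$, and $E$ is unstable exactly when the quadratic differential $\alpha\wedge\beta$ is zero (Section \ref{SecTyurin}). The values of $\alpha\wedge\beta$ at the three moving Weierstrass points are therefore equations for $\Sigma_\vartheta$. In Section \ref{SecIso} we differentiate them with respect to $r,s,t$ and find an invertible diagonal matrix. This one computation gives smoothness, codimension and transversality together. It uses Riemann--Roch, base change and the chain rule. It requires no parametrization or dimension count for $\Sigma_\vartheta$, no cohomological description of tangent spaces, and no isomonodromy equations. In return, it is specific to genus $2$.

The determinant $\alpha\wedge\beta$ comes from Tyurin's description of bundles \cite{Tyurin}. Heu and Loray study its divisor in \cite[Section 4.1]{HL} and observe that the construction degenerates on even Gunning bundles. Differentiating with respect to a branch point at fixed $x$ is the device behind Rauch's variational formulas \cite{Rauch}. What we add is the use of this degeneration as a system of equations, and the computation of its derivative.

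{\bf Hyperelliptic descent.}
The other principal theorem of Heu and Loray \cite[Theorem 2.1]{HL} describes the representations of $\pi_1(X)$ that descend to the quotient by the hyperelliptic involution. Their proof, which follows Goldman, uses uniformization and the Zariski density of Fuchsian representations in the character variety. In Section \ref{SecDescent}, which is independent of the others, we replace these by an elementary lemma on $2\times2$ matrices. The closest earlier argument is Kirk's quaternionic treatment of $\mathrm{SU}(2)$ \cite{Kirk} (see also \cite[Theorem 3.1]{HK}), and ours is a version of it for $\SL(\C)$.

\section{Preliminaries on curves and connections}

\subsection{The family of curves}\label{SecCurves}

Let $T$ be the set of triples $(r,s,t)$ of distinct points of $\C\setminus\{0,1\}$. For $i\in\{0,1,r,s,t,\infty\}$, let $w_i\in X$ be the Weierstrass point over $x=i$. At $w_i$ we use the local coordinate
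$$z_i=\sqrt{x-i}\quad(i\neq\infty),\qquad z_\infty=1/\sqrt{x}.$$
Together with $r,s,t$, it forms a coordinate system on the total space of the family. Put $\Delta=w_r+w_s+w_t$. Then $2\Delta\sim6w_\infty$ and
\begin{equation}\label{EqDiv}
\dv\left(\frac{\dd x}{y}\right)=2w_\infty,\qquad
\dv\left(\frac{x(x-1)}{y}\right)=w_0+w_1+w_\infty-\Delta.
\end{equation}
The holomorphic quadratic differentials are the $Q(x)(\dd x/y)^2$ with $Q$ a polynomial of degree at most $2$. Such a polynomial is determined by its values at $r,s,t$, so
\begin{equation}\label{EqQuad}
\mathrm{H}^0\left(K^2(-\Delta)\right)=0.
\end{equation}
A \emph{theta characteristic} is a square root of $K$. By the above, $\vartheta_0:=K^2(-\Delta)$ is a theta characteristic without nonzero sections, and $\vartheta_0\otimes K\simeq\OO(\Delta)$.

\subsection{Gunning bundles}

For a theta characteristic $\vartheta$ we have $\mathrm{H}^1(\vartheta^2)\simeq\C$. Hence there is a single bundle $E_\vartheta$ that fits in a non split extension $0\to\vartheta\to E_\vartheta\to\vartheta^{-1}\to0$; this is the \emph{Gunning bundle}. A rank $2$ bundle with trivial determinant is \emph{unstable} if it has a line subbundle of positive degree. The next lemma is classical \cite{Gunning}.

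\begin{lem}\label{LemGunning}
Let $(E,\nabla)$ be an $\mathfrak{sl}_2$-connection and $L\subset E$ a line subbundle of positive degree. For every local generator $\psi$ of $L$, the $1$-form $\nabla\psi\wedge\psi$ has no zero. Moreover, $L$ is a theta characteristic and is the only line subbundle of degree $\geq 0$, the connection is irreducible, and $E\simeq E_L$.
\end{lem}

\begin{proof}
A line bundle with a holomorphic connection has degree $0$. So $L$ is neither $\nabla$-invariant nor a direct summand of $E$. The $\OO$-linear map $L^2\to K$, $\psi\otimes\psi\mapsto\nabla\psi\wedge\psi$, is thus nonzero. As $\deg L^2\ge2=\deg K$, it is an isomorphism, and $E\simeq E_L$. Any other line subbundle maps nontrivially to $E/L\simeq L^{-1}$, so it has negative degree and is not invariant either.
\end{proof}

\subsection{The isomonodromy foliation}\label{SecFamilies}

Let $\Rep$ be the complex manifold of conjugacy classes of irreducible representations $\rho:\pi_1(X)\to\SL(\C)$. Our question is local on $T$, so from now on we restrict $\M$ to a ball $U\subset T$. The Riemann--Hilbert correspondence then identifies $\M$ with $U\times\Rep$ (see \cite{Simpson}), and the leaves of $\Fiso$ are by definition the sets $U\times\{[\rho]\}$. The space considered in \cite{HL} also contains a closed set of reducible connections; by Lemma \ref{LemGunning}, none of them lives on a Gunning bundle.

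Locally on $\Rep$ we can choose $\rho$ as a holomorphic function of $[\rho]$. The associated flat bundles form a holomorphic family $(X,E,\nabla)$ over an open set of $\M$. This family comes with \emph{flat frames}: local frames in which $\nabla=\dd$, and whose transition matrices lie in $\SL(\C)$ and depend only on $[\rho]$.

We use the semicontinuity and base change theorem \cite{Grauert} in the following form. In a holomorphic family of vector bundles on compact Riemann surfaces, parametrized by a manifold, $\mathrm{h}^0$ is upper semicontinuous. If $\mathrm{H}^1=0$ for one member, then every basis of its $\mathrm{H}^0$ extends to holomorphic sections of the family that give a basis for all nearby members.

Over $U$, the sixteen theta characteristics form sixteen holomorphic families. By Lemma \ref{LemGunning}, the unstable locus in $\M$ is the disjoint union of the sets
$$\Sigma_\vartheta=\{E\simeq E_\vartheta\}=\{\mathrm{H}^0(\vartheta^{-1}\otimes E)\neq0\},$$
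which are closed by semicontinuity. Near any of its points, $\Sigma_\vartheta$ is therefore the whole unstable locus.

\section{The Tyurin determinant}\label{SecTyurin}

When $\det(E)$ is trivialized, two holomorphic $E$-valued $1$-forms $\alpha,\beta$ define a quadratic differential $\alpha\wedge\beta\in\mathrm{H}^0(K^2)$. Locally, $(a\,\dd z)\wedge(b\,\dd z)=(a\wedge b)\,\dd z^2$.

\begin{prop}\label{PropTyurin}
Let $E$ have rank $2$, trivial determinant and $\mathrm{H}^0(E)=0$. Then $\mathrm{H}^1(E\otimes K)=0$ and $\mathrm{h}^0(E\otimes K)=2$. If $\alpha,\beta$ is a basis of $\mathrm{H}^0(E\otimes K)$, then $E$ is unstable if and only if $\alpha\wedge\beta=0$.
\end{prop}

\begin{proof}
Since $E$ is self-dual, the first assertion follows from Serre duality and Riemann--Roch. Next, $\alpha\wedge\beta=0$ means that $\alpha$ and $\beta$ take values in a common line subbundle, that is, $\mathrm{h}^0(L\otimes K)\geq2$ for some line subbundle $L\subset E$. In genus $2$, a line bundle has two independent sections exactly when it has degree at least $3$ or is $K$. So the condition on $L$ is that $\deg L\ge1$ or $L\simeq\OO$, and the second case is excluded by $\mathrm{H}^0(E)=0$.
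\end{proof}

\section{Isomonodromic deformations}\label{SecIso}

\subsection{Transversality to the unstable locus}

\begin{thm}[Heu--Loray]\label{ThmMain}
For every theta characteristic $\vartheta$, even or odd, $\Sigma_\vartheta$ is a complex submanifold of $\M$ of codimension $3$, and
$$\mathrm{T}_m\M=\mathrm{T}_m\Sigma_\vartheta\oplus\mathrm{T}_m\Fiso\qquad\text{for all }m\in\Sigma_\vartheta.$$
\end{thm}

\begin{proof}
Multiplying $\rho$ by the sixteen characters $\pi_1(X)\to\{\pm1\}$ twists $E$ by the sixteen $2$-torsion line bundles. These automorphisms of $\M$ preserve $\Fiso$ and permute the $\Sigma_\vartheta$ transitively. We may thus assume that $\vartheta=\vartheta_0$. Fix $m=(X,E,\nabla)\in\Sigma_\vartheta$.

\smallskip
\emph{The equations.}
Since $\vartheta\otimes K\simeq\OO(\Delta)$, there is a section $\alpha$ of $\vartheta\otimes K\subset E\otimes K$ with divisor $\Delta$. By (\ref{EqDiv}), the section $\beta=\frac{x(x-1)}{y}\,\alpha$ has divisor $w_0+w_1+w_\infty$. Neither $\vartheta$ nor $\vartheta^{-1}$ has a nonzero section, so $\mathrm{H}^0(E)=0$ at $m$, hence near $m$. By Proposition \ref{PropTyurin} and base change, $\alpha,\beta$ extend to a holomorphically varying basis of $\mathrm{H}^0(E\otimes K)$ on a neighborhood of $m$ in $\M$.

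In a flat frame near $w_i$, write
$$\alpha=a_i(z_i)\,\dd z_i,\qquad\beta=b_i(z_i)\,\dd z_i,$$
where $a_i,b_i$ are $\C^2$-valued and holomorphic in $z_i$ and in the parameters. By Proposition \ref{PropTyurin} and (\ref{EqQuad}), $\Sigma_\vartheta$ is defined near $m$ by the vanishing of the three holomorphic functions
$$f_i=a_i(0)\wedge b_i(0),\qquad i\in\{r,s,t\}.$$
The vector fields $\partial_r,\partial_s,\partial_t$ of $U\times\Rep$ span the tangent space of $\Fiso$. By the implicit function theorem, it suffices to show that the $3\times3$ matrix $(\partial_jf_i)$ is invertible at $m$.

\smallskip
\emph{The variation of $\alpha$.}
Fix $j\in\{r,s,t\}$ and write $\alpha=\psi\,\dd x$ in the whole family. On $X$ minus the Weierstrass points, define
$$\dot\alpha=\left.\frac{\partial\psi}{\partial j}\right|_{x}\dd x,$$
the derivative being taken at $m$, in a flat frame and at fixed $x$. This is a well defined holomorphic $E$-valued $1$-form there, because the transition matrices are constant along the leaf.

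For $i\neq j$, including $i=0,1,\infty$, the relation between $x$ and $z_i$ does not involve $j$. For $i=j$ it is $x=j+z_j^2$, so that $\partial_j|_x=\partial_j|_{z_j}-\partial_x$. Near each of the six points $w_i$ we therefore have
\begin{equation}\label{EqVar}
\dot\alpha=(\partial_ja_i)\,\dd z_i-\delta_{ij}\,\nabla\psi,
\end{equation}
where $\partial_ja_i$ is taken at fixed $z_i$.

At the parameter $m$, both $\alpha$ and $\dd x$ have a simple zero at $w_j$. Thus $\psi=\alpha/\dd x$ is a holomorphic generator of $\vartheta$ near $w_j$, and (\ref{EqVar}) shows that $\dot\alpha$ is holomorphic on all of $X$. It is then a linear combination of $\alpha$ and $\beta$. Since $\alpha\wedge\beta=0$ at $m$, we get
\begin{equation}\label{EqWedge}
\dot\alpha\wedge\beta=0.
\end{equation}

\smallskip
\emph{The Jacobian.}
Let $i\in\{r,s,t\}$. At $m$ we have $a_i(0)=0$, so (\ref{EqVar}) and (\ref{EqWedge}) give
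$$\partial_jf_i=(\partial_ja_i)(0)\wedge b_i(0)=\delta_{ij}\,\frac{\nabla\psi}{\dd z_j}(w_j)\wedge b_j(0).$$
As $\beta$ takes values in $\vartheta$ and does not vanish at $w_j$, the vector $b_j(0)$ is a nonzero multiple of $\psi(w_j)$. By Lemma \ref{LemGunning}, the last wedge product is nonzero. The matrix $(\partial_jf_i)$ is thus diagonal and invertible.
\end{proof}

\subsection{Projective structures}

The kernel of the differential of the projection $U\times\Rep\to\Rep$ is the tangent space of $\Fiso$. Hence Theorem \ref{ThmMain} has the following consequence.

\begin{cor}
The monodromy map $\Sigma_\vartheta\to\Rep$ is a local biholomorphism.
\end{cor}

Isomorphism classes of $\mathfrak{sl}_2$-connections on $E_\vartheta$ correspond to projective structures on $X$ \cite{Gunning}. As pointed out in \cite{HL}, the corollary is thus the genus $2$ case of Hejhal's theorem.

\section{Descent of representations}\label{SecDescent}

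\subsection{The orbifold group}

Let $\iota$ be the hyperelliptic involution. The orbifold fundamental group of $X/\iota$ is
$$\Gamma=\left\langle\gamma_0,\gamma_1,\gamma_r,\gamma_s,\gamma_t,\gamma_\infty\ \middle|\ \gamma_i^2=1,\ \gamma_0\gamma_1\gamma_r\gamma_s\gamma_t\gamma_\infty=1\right\rangle.$$
The group $\pi_1(X)$ is the subgroup of even words, and $\iota$ acts on it as conjugation by $\gamma_0$, up to inner automorphisms. A \emph{descent} of $\rho:\pi_1(X)\to\SL(\C)$ is an extension $\Gamma\to\GL(\C)$ of $\rho$ in which each $\gamma_i$ has eigenvalues $1$ and $-1$. The conjugacy classes of descents are the preimages of $[\rho]$ under the map $\Phi^{\mathrm{top}}$ of \cite{HL}.

Put $g_1=\gamma_0\gamma_1$, $g_2=\gamma_r\gamma_0$, $g_3=\gamma_0\gamma_s$ and $g_4=\gamma_t\gamma_0$. Then $\gamma_\infty^{-1}=g_1g_2g_3g_4\gamma_0$, and the presentation becomes
$$\Gamma=\left\langle\gamma_0,g_1,\dots,g_4\ \middle|\ \gamma_0^2=1,\ \gamma_0g_k\gamma_0=g_k^{-1},\ g_1g_2g_3g_4=g_4g_3g_2g_1\right\rangle.$$
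In particular, the $g_k$ generate $\pi_1(X)$ and are inverted by $\iota$. Let $A,B,C,D$ be their images under $\rho$, and set $V=\Span(I,A,B,C,D)$. For a traceless matrix $M$ and $G\in\SL(\C)$, the adjugate of $MG$ is $-G^{-1}M$, whence
\begin{equation}\label{EqAdj}
MG-G^{-1}M=\tr(MG)\,I.
\end{equation}
Taking for $M$ the image of $\gamma_0$, we conclude that \emph{descents of $\rho$ correspond to matrices $M\in V^\perp$ with $\det M=-1$}, where $V^\perp$ is the orthogonal of $V$ for the trace form. (Each $\gamma_i$ is then sent to an involution of determinant $-1$, as required.)

\subsection{Existence and number of descents}

The following lemma uses the Lie product $BC-CB$, familiar from J\o rgensen's work on two-generator Kleinian groups. Recall that the commutant of a non scalar $2\times2$ matrix $P$ is $\Span(I,P)$.

\begin{lem}\label{LemMatrices}
If $A,B,C,D\in\SL(\C)$ satisfy $ABCD=DCBA$, then $V^\perp\neq0$.
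\end{lem}

\begin{proof}
The relation shows that $ABC$ is conjugate to $CBA$, and $BCD$ to $DCB$. So $BC-CB$ is orthogonal to $A$ and $D$, as well as to $I,B,C$. We may therefore assume that $BC=CB=:P$, so that $APD=DPA$.

If $AD=DA$, then $\Span(I,A,D)$ and $\Span(I,B,C)$ have dimension at most $2$, so $\dim V\le3$. Otherwise $P$ is not scalar, and $B,C\in\Span(I,P)$. The nonzero matrix $AD-DA$ is orthogonal to $I,A,D$, and to $P$ because $\tr(DPA)=\tr(APD)$. It thus lies in $V^\perp$.
\end{proof}

\begin{thm}[Heu--Loray]
For $\rho:\pi_1(X)\to\SL(\C)$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\rho$ is irreducible or has abelian image;
\item[(b)] the conjugacy class of $\rho$ is fixed by $\iota$;
\item[(c)] $\rho$ has a descent.
\end{enumerate}
When they hold, $\rho$ has one descent up to conjugacy if it is diagonalizable, and two otherwise.
\end{thm}

\begin{proof}
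Clearly (c) implies (b). For (b)$\Rightarrow$(a) we argue as in \cite{HL}. A reducible, non diagonalizable $\rho$ has a unique invariant line, on which it acts by a character $\chi$. Condition (b) forces $\chi=\chi^{-1}$. In a suitable basis, $\rho$ then takes values in the abelian group of matrices $\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$.

Now assume (a). We find all $M\in V^\perp$ with $\det M=-1$ and count their orbits under the centralizer of $\rho$.

Let $\rho$ be irreducible. By Lemma \ref{LemMatrices} there is a nonzero $M\in V^\perp$. Its kernel is $\rho$-invariant by (\ref{EqAdj}), so $M$ is invertible and can be scaled to have determinant $-1$. For any $M'\in V^\perp$, the matrix $M^{-1}M'$ commutes with $\rho$ and is thus scalar. The solutions are therefore $\pm M$. They form two orbits, since the centralizer consists of scalars.

Let $\rho$ be abelian. Up to conjugacy, there are three possibilities.
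\begin{itemize}
\item $V=\C I$. The solutions are all matrices with eigenvalues $1,-1$, and form one orbit.
\item $V$ is the space of diagonal matrices. The solutions are the $\left(\begin{smallmatrix}0&\lambda\\1/\lambda&0\end{smallmatrix}\right)$, and form one orbit under the diagonal group.
\item $V$ is spanned by $I$ and $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, so $\rho$ is not diagonalizable. The solutions are the $\pm\left(\begin{smallmatrix}1&\lambda\\0&-1\end{smallmatrix}\right)$. The centralizer preserves the sign and translates $\lambda$ arbitrarily, so there are two orbits.\qedhere
\end{itemize}
\end{proof}

\end{document}
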